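\documentclass[hidelinks]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\def\emax{\varepsilon_{\max}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\He}{He}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Minimax rates for adaptive confidence intervals under an empirical null with unknown variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax length of adaptive confidence intervals for the null location in Efron's Gaussian two-groups model when the null variance and the fraction \(\eps\) of non-null effects are both unknown. Wang, Chai, and Gao \cite{WCG} solved the case of known variance and gave a lower bound of order \(n^{-1/8}\) for unknown variance. We show that the optimal length, in units of the null standard deviation, is \(n^{-1/(2d)}+\eps^{1/d}/\sqrt{\log(e+n\eps^2)}\). The integer \(d\) depends on the largest fraction \(\emax\) at which coverage is demanded. It equals \(4\) up to \(\emax=1/3\), equals \(8\) up to \(\emax=7/15\), and continues to grow through an infinite sequence of phase transitions located at Wallis ratios. A single interval, obtained by inverting a confidence band for the distribution function, has finite-sample coverage and attains the rate for all \(\eps\) at once. We also treat the null variance and multivariate observations with unknown covariance.
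\end{abstract}

\section{Introduction}

Large-scale inference compares thousands of test statistics with a null distribution. Efron \cite{Efron} observed that correlation and unmeasured covariates often shift and rescale this distribution, and proposed to estimate it from the statistics themselves. Point estimation of the resulting \emph{empirical null} is now well understood \cite{JinCai,CaiJin,KGnull}. Much less is known about quantifying its uncertainty. The error of an estimator depends on the fraction of non-null effects, which the statistician does not know, and a confidence interval has to account for it.

We observe \(X_1,\dots,X_n\) independently from
\begin{equation}\label{model}
    P=(1-\eps)N(\theta,\sigma^2)+\eps\,Q*N(0,\sigma^2).
\end{equation}
Here \(\theta\in\R\) and \(\sigma>0\) are the null parameters, \(\eps\) is the non-null fraction, and \(Q\) is an arbitrary distribution of effects. All four are unknown. Equivalently, \(P\) belongs to
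\[
    \cP(\theta,\sigma,\eps):=\left\{G*N(0,\sigma^2): G \text{ is a probability measure with } G(\{\theta\})\ge 1-\eps\right\}.
\]
These classes increase with \(\eps\). Fix a conservative bound \(\emax\in(0,1)\) and a level \(\alpha\in(0,1/10]\). We ask for coverage up to \(\emax\), and for a length that reflects the actual \(\eps\).

\begin{definition}\label{def:rate}
A confidence set \(\widehat C\) is \emph{honest} if \(P\{\theta\in\widehat C\}\ge1-\alpha\) for all \(\theta,\sigma\) and all \(P\in\cP(\theta,\sigma,\emax)\). For \(\eps\le\emax\), the \emph{minimax adaptive length} \(r^*(n,\eps)\) is the infimum of those \(r\) for which some honest \(\widehat C\) satisfies
\[
    P\{\diam\widehat C\le\sigma r\}\ge1-\alpha\qquad\text{for all }\theta,\sigma\text{ and all }P\in\cP(\theta,\sigma,\eps).
\]
\end{definition}

The purpose of this paper is to find the order of \(r^*(n,\eps)\).

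\subsection{Related work}\label{sec:related}

Jin and Cai \cite{JinCai,CaiJin} estimated \((\theta,\sigma)\) from the empirical characteristic function. Kotekal and Gao \cite{KGnull} obtained the minimax estimation rates in a fixed-effects version of (\ref{model}). For \(\eps\) bounded away from \(1/2\), the error in \(\theta\) has order \(\sigma(n^{-1/2}+\eps/\sqrt{\log(e+n\eps^2)})\). Luo and Gao \cite{LuoGao} showed that adaptive confidence intervals can be far longer than the estimation error. In Huber's model, where the contamination need not be convolved with the noise, the optimal length decays only logarithmically.

The closest work is that of Wang, Chai, and Gao \cite{WCG}, who posed the problem above. For \emph{known} \(\sigma\), they proved that the minimax adaptive length has order
\begin{equation}\label{rate:known}
    n^{-1/4}+\frac{\eps^{1/2}}{\sqrt{\log(e+n\eps^2)}}.
\end{equation}
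For unknown \(\sigma\), which is the situation that motivates the empirical null, they proved \(r^*(n,\eps)\gtrsim n^{-1/8}\). To our knowledge, the minimax length in this case has remained open. Their procedure checks positive semidefiniteness conditions on the characteristic function, and their lower bounds match moments. Our arguments are related to both. The result we claim as new is the matching characterization in \(n\), \(\eps\), and \(\emax\). One-sided bounds in special cases may overlap with theirs.

Our argument resembles an idea of Kotekal and Gao \cite{KG}, who studied a different problem: detecting a sparse mean under equicorrelated noise with known correlation. In their model, a random effect masks the average of the signal. They nevertheless detect that average through the \emph{zero} coordinates of the signal. After centering, these coordinates share a common nonzero value, and the other coordinates can only increase the test statistic. Their lower bound recenters the data so that signal and null coordinates exchange roles. Section \ref{sec:geometry} identifies their geometric inequality as the first member of a family indexed by polynomial degree. The higher members govern our problem.

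Several other ingredients are known. The largest atom compatible with given moments is described by the Christoffel function \cite{Akhiezer}. Inverting a confidence band for the distribution function goes back at least to Donoho \cite{Donoho}, and Ignatiadis and Wager \cite{IW} developed it for empirical Bayes problems. Gauss quadrature and Hermite bounds on the \(\chi^2\)-divergence are standard for Gaussian mixtures \cite{WuYang}. Hiding a moment-matched distribution along a random direction follows \cite{DKS}.

\subsection{Main contributions}

Define the Wallis ratios
\[
    w_i:=\frac{(2i)!!}{(2i+1)!!},\qquad w_0=1,\quad w_1=\frac23,\quad w_2=\frac8{15},\quad w_3=\frac{16}{35},\quad\dots,
\]
which decrease to zero, and set
\begin{equation}\label{def:d}
    w:=1-\emax,\qquad j:=\min\{i\ge1:w_i\le w\},\qquad d:=4j.
\end{equation}
Our main result, Theorem \ref{thm:main}, states that for fixed \(\alpha\),
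\[
    r^*(n,\eps)\asymp n^{-1/(2d)}+\frac{\eps^{1/d}}{\sqrt{\log(e+n\eps^2)}}.
\]
The theorem also gives the dependence on \(\alpha\). There are three regimes.

\begin{itemize}
    \item \textbf{Small bound.} If \(\emax\le1/3\), then \(d=4\). The lower bound \(n^{-1/8}\) of \cite{WCG} is sharp exactly when \(\eps\lesssim n^{-1/2}\). For larger \(\eps\), the length is \(\eps^{1/4}/\sqrt{\log(e+n\eps^2)}\).
    \item \textbf{Moderate bound.} If \(1/3<\emax\le7/15\), then \(d=8\). If \(7/15<\emax<1/2\), then \(d=12\). Even for exactly Gaussian data, no honest interval is shorter than order \(n^{-1/16}\) or \(n^{-1/24}\), respectively.
    \item \textbf{Beyond the breakdown point.} If \(\emax\ge1/2\), the parameter \(\theta\) is not identifiable over the class on which coverage is required. The formula nevertheless holds whenever the actual \(\eps\) stays below \(1-\emax\) by a fixed margin. For \(\eps\ge1-\emax\), the length is infinite.
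\end{itemize}

Theorem \ref{thm:variance} gives the corresponding rate for \(\sigma^2\) away from the transition points. Theorem \ref{thm:multi} treats \(p\)-dimensional observations with unknown covariance. Its bounds match outside a narrow window of \(\eps\), and always match within a factor \(\sqrt{\log(ep)}\).

\subsection{Notation}

Throughout, we fix \(\bar\eps\in[0,\emax]\) with \(\bar\eps<w\). When \(\emax<1/2\), one may take \(\bar\eps=\emax\). The constants \(c,C\), and those implicit in \(\lesssim\), \(\gtrsim\), and \(\asymp\), depend only on \((\emax,\bar\eps)\). We call \(\emax\) \emph{critical} if \(w=w_j\). Put
\begin{equation}\label{def:psi}
    \eta:=\sqrt{\frac{\log(1/\alpha)}{n}},\qquad \psi(\delta,\eps):=\frac{(\delta+\eps)^{1/d}}{\sqrt{\log(e+\eps/\delta)}}.
\end{equation}
Note that \(\psi(\delta,\eps)\asymp\delta^{1/d}+\eps^{1/d}/\sqrt{\log(e+\eps/\delta)}\), and that multiplying \(\delta\) by a constant changes \(\psi\) by at most a constant factor.

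We write \(\|P-P'\|_K\) for the Kolmogorov distance and \(\mathbb P_n\) for the empirical distribution. The variable \(Z\) has the standard Gaussian law \(\gamma\) and is independent of everything else. The Hermite polynomials are defined by \(e^{tx-t^2/2}=\sum_l\He_l(x)t^l/l!\), and \(q_l:=\He_l/\sqrt{l!}\) are orthonormal in \(L^2(\gamma)\). For a polynomial \(f\), the largest absolute value of its coefficients is \(|f|\).

\section{Unknown location and variance}

\subsection{Sparse effects that resemble noise}\label{sec:geometry}

Corollary 1 of \cite{KG} states that if a fraction \(w\) of the coordinates of a vector vanish, then centering the vector retains at least a fraction \(w\) of its squared norm. Let \(a\) and \(v>0\) be the mean and variance of the coordinates. The statement then reads \(w(1+a^2/v)\le1\). Hence a sparse vector cannot have a large mean without having a large variance. When \(\sigma\) is known, this excess variance is visible in the data, which explains the exponent in (\ref{rate:known}).

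When \(\sigma\) is unknown, the excess variance can be attributed to the noise. We must then ask whether sparse effects can resemble a \emph{Gaussian}. The zero coordinates again provide a witness. If \(G(\{x\})\ge w\), then for every polynomial \(f\),
\begin{equation}\label{eq:witness}
    \int f^2\,dG\ge wf(x)^2,
\end{equation}
because the rest of \(G\) only adds to the left side. Suppose \(G\) has the same first \(2m\) moments as \(\gamma\). Taking \(f=\sum_{l\le m}q_l(x)q_l\) in (\ref{eq:witness}) gives
\[
    wK_m(x)\le1,\qquad K_m(x):=\sum_{l=0}^mq_l(x)^2.
\]
Since \(K_1(x)=1+x^2\), the case \(m=1\) is the inequality of \cite{KG}. The next lemma describes the higher degrees.

\begin{lemma}\label{lem:christoffel}
The following hold.
\begin{enumerate}[label=(\roman*)]
    \item \(K_{2i}(0)=K_{2i+1}(0)=1/w_i\) for all \(i\ge0\).
    \item For each \(i\ge1\) there is \(c_i>0\) such that \(K_{2i}(x)\ge1/w_i+c_ix^{4i}\) for all \(x\in\R\).
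    \item If \(w'>0\) and \(w'K_m(x_0)<1\), then some finitely supported random variable \(U\) has \(\Pr\{U=x_0\}\ge w'\) and the same first \(2m+1\) moments as \(Z\).
\end{enumerate}
\end{lemma}

Thus a distribution with an atom of mass \(w\) away from its mean can match \(d-1\) Gaussian moments, but cannot match \(d\). This is the origin of (\ref{def:d}).

\subsection{Upper bound}\label{sec:upper}

We retain every pair of null parameters that can explain the empirical distribution:
\begin{equation}\label{def:set}
    \widehat S:=\left\{(\mu,\tau)\in\R\times(0,\infty):\|\mathbb P_n-P'\|_K\le\eta\text{ for some }P'\in\cP(\mu,\tau,\emax)\right\}.
\end{equation}
Let \(\widehat C\) and \(\widehat V\) be the smallest intervals containing, respectively, the values of \(\mu\) and of \(\tau^2\) with \((\mu,\tau)\in\widehat S\). The construction uses only \(\alpha\) and \(\emax\).\footnote{The events involving \(\widehat S\) below are analytic or co-analytic sets, and so are universally measurable.} Its analysis rests on a deterministic inequality.

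\begin{proposition}[Modulus of continuity]\label{prop:modulus}
Let \(0<\delta\le c\) and \(0\le\eps\le\bar\eps\). If \(P_1\in\cP(\theta,\sigma,\eps)\) and \(P_0\in\cP(\mu,\tau,\emax)\) satisfy \(\|P_0-P_1\|_K\le\delta\), then
\[
    |\mu-\theta|\lesssim\sigma\psi(\delta,\eps).
\]
If \(\emax\) is not critical, then also \(|\tau^2-\sigma^2|\lesssim\sigma^2\psi(\delta,\eps)^2\).
\end{proposition}

Inequality (\ref{eq:witness}) cannot be applied directly, because the effects may lie arbitrarily far away and have no moments. The proof replaces \(f^2\) by a bounded, nonnegative, band-limited function that agrees with it to high order near the atom. Such a function can be deconvolved. The largest usable frequency supplies the logarithm in \(\psi\).

\begin{proposition}[Upper bound]\label{prop:upper}
For every \(n\), the intervals \(\widehat C\) and \(\widehat V\) are honest for \(\theta\) and \(\sigma^2\). If \(\eta\le c\), \(\eps\le\bar\eps\), and \(P\in\cP(\theta,\sigma,\eps)\), then with probability at least \(1-\alpha\),
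\[
    \diam\widehat C\lesssim\sigma\psi(\eta,\eps).
\]
On the same event, \(\diam\widehat V\lesssim\sigma^2\psi(\eta,\eps)^2\) if \(\emax\) is not critical.
\end{proposition}

\subsection{Lower bound}\label{sec:lower}

Take \(U\) from Lemma \ref{lem:christoffel}(iii), with its atom at some \(x_0>0\). The law of \(sU+\sqrt{1-s^2}\,Z\) is within \(O(s^d)\) of \(N(0,1)\). It belongs to the model with null location \(sx_0\), since a part of the noise has been relabelled as signal. This gives the term \(n^{-1/(2d)}\).

For the term involving \(\eps\), we cancel the discrepancy of order \(s^d\) as well. Its first \(D\) Hermite coefficients are the moments of a signed measure of mass \(O((s\sqrt D)^d)\). We place the positive part of that measure among the effects of one hypothesis, and the negative part among those of the other.

\begin{proposition}[Lower bound]\label{prop:lower}
Let \(\eta\le1\) and \(0\le\eps\le\emax\). There is \(P_1\in\cP(0,1,\eps)\) such that every honest set \(C'\) for \(\theta\) and every honest set \(V'\) for \(\sigma^2\) satisfy
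\[
    P_1\{\diam C'\ge c\,\psi(\eta,\eps)\}>\alpha,\qquad P_1\{\diam V'\ge c\,\psi(\eta,\eps)^2\}>\alpha.
\]
\end{proposition}

\subsection{Synthesis}

Propositions \ref{prop:upper} and \ref{prop:lower} immediately give the following two theorems.

\begin{theorem}\label{thm:main}
If \(n\ge C\log(1/\alpha)\), then for all \(0\le\eps\le\bar\eps\),
\[
    r^*(n,\eps)\asymp\left(\frac{\log(1/\alpha)}{n}\right)^{1/(2d)}+\frac{\eps^{1/d}}{\sqrt{\log\left(e+\frac{n\eps^2}{\log(1/\alpha)}\right)}}.
\]
The interval \(\widehat C\) attains this rate for all such \(\eps\) simultaneously.
\end{theorem}

Define \(v^*(n,\eps)\) as in Definition \ref{def:rate}, with target \(\sigma^2\) and with length measured in units of \(\sigma^2\).

\begin{theorem}\label{thm:variance}
If \(\emax\) is not critical and \(n\ge C\log(1/\alpha)\), then \(v^*(n,\eps)\asymp r^*(n,\eps)^2\) for all \(0\le\eps\le\bar\eps\). The interval \(\widehat V\) attains this rate.
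\end{theorem}

\begin{remark}[The range of \(\eps\)]
The condition \(\bar\eps<w\) is necessary. Suppose \(w\le\eps\le\emax\). For every \(M\), the law \(wN(0,1)+(1-w)N(M,1)\) belongs to both \(\cP(0,1,\emax)\) and \(\cP(M,1,\eps)\). An honest set contains both \(0\) and \(M\) with probability at least \(1-2\alpha\), so \(r^*(n,\eps)=\infty\).
\end{remark}

\begin{remark}[Recovering the known-variance bound]
If \(\sigma\) is known, impose \(\tau=\sigma\) in (\ref{def:set}). Only Case 1 in the proof of Proposition \ref{prop:modulus} is then needed, and it gives the upper bound with \(d=2\). This is the rate (\ref{rate:known}) of \cite{WCG}. Its exponents do not depend on \(\emax\), so the phase transitions are caused by the unknown variance.
\end{remark}

\begin{remark}[The price of a conservative bound]
The exponent changes discontinuously at \(\emax=1/3,\ 7/15,\ 19/35,\dots\), and each transition point has the faster of the two neighboring location rates. Wallis' formula gives \(d\sim\pi/(1-\emax)^2\) as \(\emax\to1\). For fixed \(\eps>0\) and \(\alpha\), the length has order \(1/\sqrt{\log n}\) in every regime. A conservative choice of \(\emax\) is therefore most costly when non-null effects are rare.
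\end{remark}

\section{Multivariate observations}\label{sec:multi}

Now let \(X_i\in\R^p\) have law \(G*N(0,\Sigma)\), where \(G(\{\theta\})\ge1-\eps\) and the positive definite matrix \(\Sigma\) is unknown. Define \(r_p^*(n,\eps)\) as in Definition \ref{def:rate}, measuring diameter in the norm \(x\mapsto\|\Sigma^{-1/2}x\|\). Put
\[
    \eta_p:=\sqrt{\frac{p+\log(1/\alpha)}{n}}.
\]
The procedure is (\ref{def:set}) with half-spaces in place of half-lines.

\begin{theorem}\label{thm:multi}
If \(\eta_p\le c\), then for all \(0\le\eps\le\bar\eps\),
\[
    \eta_p^{1/d}+\psi(\eta,\eps)\lesssim r_p^*(n,\eps)\lesssim\psi(\eta_p,\eps).
\]
One confidence set attains the upper bound for all such \(\eps\). The two bounds have the same order if \(\eps\le\eta_p\), or if \(\eps\ge p^{a}\eta_p\) for a fixed \(a>0\), with constants then depending also on \(a\). Their ratio is always \(O(\sqrt{\log(ep)})\).
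\end{theorem}

In particular, for uncontaminated data and fixed \(\alpha\), the optimal diameter is \((p/n)^{1/(2d)}\). The phase transitions occur at the same values of \(\emax\) in every dimension.

\section{Discussion}

Theorem \ref{thm:main} covers every \(\emax\), but three related questions are not settled here. At a critical \(\emax\), our bounds for the \emph{variance} do not match: the proof gives the upper bound only with \(d+4\) in place of \(d\). In Theorem \ref{thm:multi}, a factor of at most \(\sqrt{\log(ep)}\) remains when \(\eps/\eta_p\) diverges more slowly than every power of \(p\). Finally, we make no claim about running time. For fixed \((\mu,\tau)\), membership in \(\widehat S\) is a linear feasibility problem in the mixing measure. In high dimensions, the hidden direction in our lower bound suggests, in view of \cite{DKS}, that efficient procedures may need larger diameters.

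\section{Proofs}

\subsection{Some consequences of an atom}

\begin{proof}[Proof of Lemma \ref{lem:christoffel}]
(i) We have \(q_{2l+1}(0)=0\) and \(q_{2l}(0)^2=(2l-1)!!/(2l)!!\). The claim follows by induction from
\[
    \frac{(2i-1)!!}{(2i-2)!!}+\frac{(2i-1)!!}{(2i)!!}=\frac{(2i+1)!!}{(2i)!!}.
\]

(ii) The identities \(q_l'=\sqrt l\,q_{l-1}\) and \(xq_l=\sqrt{l+1}\,q_{l+1}+\sqrt l\,q_{l-1}\) give
\[
    (q_{2l}^2+q_{2l-1}^2)'=2q_{2l-1}\left(\sqrt{2l}\,q_{2l}+\sqrt{2l-1}\,q_{2l-2}\right)=2xq_{2l-1}^2.
\]
Hence \(K_{2i}'(x)=2x\sum_{l=1}^iq_{2l-1}(x)^2\ge2x^3\) for \(x\ge0\). Since \(K_{2i}\) is even, \(K_{2i}(x)-K_{2i}(0)\ge x^4/2\) for all \(x\). This proves the claim for \(|x|\le1\). On \(|x|\ge1\), the function \((K_{2i}(x)-K_{2i}(0))/x^{4i}\) is continuous and positive, and tends to \(1/(2i)!\) at infinity. It is therefore bounded away from zero.

(iii) Put \(L(f):=Ef(Z)-w'f(x_0)\). For polynomials of degree at most \(m\), the Cauchy--Schwarz inequality gives \(f(x_0)^2\le K_m(x_0)Ef(Z)^2\). Thus \(\langle f,g\rangle:=L(fg)\) is an inner product on this space. Let \(J\) be the self-adjoint operator defined by \(\langle Jf,g\rangle=L(xfg)\). Then \(J^l1=x^l\) for \(l\le m\), and so \(\langle1,J^l1\rangle=L(x^l)\) for \(l\le2m+1\). The spectral measure of \(J\) at the vector \(1\) is therefore a finitely supported nonnegative measure that reproduces \(L\) up to degree \(2m+1\). Adding \(w'\delta_{x_0}\) to it gives the law of \(U\).
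\end{proof}

\subsection{Key results for upper bounds}

Call a real function \(g\) \emph{band-limited} if \(g(x)=\int e^{itx}\hat g(t)\,dt\), where \(\hat g\) is smooth and supported in \([-2,2]\). Such a function is a Schwartz function. Put \(\|g\|_*:=\sup|\hat g|+\sup|\hat g'|\).

\begin{lemma}\label{lem:deconv}
Let \(\Gamma_0,\Gamma_1\) be probability measures and \(0\le v\le1\). Suppose \(\|\Gamma_0*N(0,v)-\Gamma_1*N(0,v)\|_K\le\delta\). For all band-limited \(g\), all \(a\in\R\), and all \(h>0\),
\[
    \left|\int g(h(x-a))\,(\Gamma_0-\Gamma_1)(dx)\right|\lesssim\|g\|_*\,\delta e^{3h^2}.
\]
\end{lemma}

\begin{proof}
Let \(\tilde g(x):=\int e^{itx}\hat g(t)e^{vh^2t^2/2}\,dt\), so that \(E\tilde g(y+h\sqrt vZ)=g(y)\). The integral in question equals the integral of \(\tilde g(h(x-a))\) against \((\Gamma_0-\Gamma_1)*N(0,v)\). Integration by parts bounds it by \(\delta\|\tilde g'\|_{L^1}\). Put \(k(t):=t\hat g(t)e^{vh^2t^2/2}\). By the Cauchy--Schwarz inequality and Plancherel's identity,
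\[
    \|\tilde g'\|_{L^1}\lesssim\left(\int(1+x^2)\tilde g'(x)^2\,dx\right)^{1/2}\lesssim\|k\|_{L^2}+\|k'\|_{L^2}\lesssim\|g\|_*(1+h^2)e^{2h^2}\le\|g\|_*e^{3h^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:square}
For each real polynomial \(f\) of degree at most \(d/2+2\), there is a band-limited \(g_f\ge0\) such that \(g_f(0)=f(0)^2\) and \(\sup g_f+\|g_f\|_*\lesssim|f|^2\). Moreover, whenever \(r^2+t^2\le\rho^2\le1\),
\[
    E\left|g_f(r+tZ)-f(r+tZ)^2\right|\lesssim|f|^2\rho^{d+5}.
\]
\end{lemma}

\begin{proof}
Fix a smooth even probability density \(b\) supported in \([-1,1]\). Its moment matrices are invertible. Hence there is a unique polynomial \(\pi\) of degree at most \(d+4\) such that \(\int t^l\pi(t)b(t)\,dt\) equals \(1\) for \(l=0\) and equals \(0\) for \(1\le l\le d+4\). By uniqueness, \(\pi\) is even. The function \(\chi(x):=\int e^{itx}\pi(t)b(t)\,dt\) is real and bounded, and Taylor's formula gives \(|\chi(x)-1|\lesssim|x|^{d+5}\) for all \(x\).

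Set \(g_f:=(f\chi)^2\). The Fourier transform of \(f\chi\) is a linear combination of derivatives of \(\pi b\), with coefficients bounded by \(|f|\). Thus \(g_f\) is band-limited and obeys the stated norm bounds. Finally,
\[
    |g_f(x)-f(x)^2|\lesssim|f|^2(1+|x|)^{d+4}|x|^{d+5},
\]
and the last claim follows from \(|r+tZ|\le\rho(1+|Z|)\).
\end{proof}

\subsection{Proofs of results in Section \ref{sec:upper}}

\begin{proof}[Proof of Proposition \ref{prop:modulus}]
By affine invariance, assume \(\sigma=1\) and \(\mu=0\). Write \(P_0=G_0*N(0,\tau^2)\) and \(P_1=G_1*N(0,1)\), where \(G_0(\{0\})\ge w\) and \(G_1(\{\theta\})\ge1-\eps\ge w\). Put
\[
    v:=\min(\tau^2,1),\qquad s^2:=|\tau^2-1|,\qquad\Gamma_0:=G_0*N(0,\tau^2-v),\qquad\Gamma_1:=G_1*N(0,1-v).
\]
Then \(P_i=\Gamma_i*N(0,v)\). Of the two variances \(\tau^2-v\) and \(1-v\), one is zero and the other is \(s^2\). Let
\[
    H^2:=\tfrac16\log(e+\eps/\delta),\qquad\delta_H:=\delta e^{3H^2}=\sqrt{\delta(e\delta+\eps)},\qquad\Delta:=\delta+\eps.
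\]
We have \(\delta_H\le2\Delta\) and \(\delta_H\le2\sqrt\delta\). In particular, \(\delta_H\) is as small as needed when \(\delta\le c\). Lemma \ref{lem:deconv} gives
\begin{equation}\label{eq:compare}
    \left|\int g(h(x-a))\,(\Gamma_0-\Gamma_1)(dx)\right|\lesssim\|g\|_*\delta_H\qquad\text{for all }0<h\le H\text{ and }a\in\R.
\end{equation}
Let \(g_0\) be the square of the characteristic function of the density \(b\) used in Lemma \ref{lem:square}. It is band-limited, with \(0\le g_0\le1\) and \(1-g_0(x)\le x^2\).

\textbf{Step 1: \(sH\lesssim1\).} Assume \(s>0\). One of \(\Gamma_0,\Gamma_1\) has an atom of mass at least \(w\), at a point \(a\). The other has a density bounded by \(1/s\). Applying (\ref{eq:compare}) with \(g_0\) and \(h=H\) gives
\[
    w\le\frac{\|g_0\|_{L^1}}{sH}+C\delta_H,
\]
and the claim follows.

\textbf{Step 2: \(|\theta|H\lesssim1\).} Put \(\kappa:=(w-\bar\eps)/4>0\). By Step 1, we can take \(h\le H\) to be a constant multiple of \(H\) with \(h^2s^2\le\kappa\). The component of \(\Gamma_0\) arising from the atom at zero gives
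\[
    \int g_0(hx)\,\Gamma_0(dx)\ge w(1-h^2s^2)\ge w-\kappa.
\]
Since \(g_0\) vanishes at infinity, there is a constant \(A\) such that \(Eg_0(y+tZ)\le\kappa\) whenever \(|y|\ge A\) and \(0\le t\le1\). If \(h|\theta|\ge A\), then \(\int g_0(hx)\,\Gamma_1(dx)\le\bar\eps+\kappa\). The two integrals would differ by at least \(2\kappa\), contradicting (\ref{eq:compare}). Hence \(h|\theta|<A\).

\textbf{Step 3: the polynomial inequalities.} Let \(\rho_0\in(0,1]\) be a small constant. By Steps 1 and 2, we can take a new \(h\le H\), again a constant multiple of \(H\), for which
\[
    r:=h\theta,\qquad t:=hs,\qquad\rho:=\sqrt{r^2+t^2}\le\rho_0.
\]
The constants in the inequalities below do not depend on \(\rho_0\), so we may choose \(\rho_0\) in terms of them. It suffices to show \(|r|^d\lesssim\Delta\), and also \(t^d\lesssim\Delta\) when \(\emax\) is not critical. Dividing by \(h\asymp H\) then gives the proposition.

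\emph{Case 1: \(\tau\ge1\).} Here \(\Gamma_1=G_1\) and \(\Gamma_0\ge wN(0,s^2)\). Take \(f(y)=y-r\), so that \(|f|\le1\) and \(g_f(r)=0\). By Lemma \ref{lem:square},
\[
    \int g_f(hx)\,\Gamma_1(dx)\lesssim\eps,\qquad\int g_f(hx)\,\Gamma_0(dx)\ge wEg_f(tZ)\ge w\rho^2-C\rho^{d+5}.
\]
Thus (\ref{eq:compare}) gives \(\rho^2\lesssim\Delta+\rho^{d+5}\). For small \(\rho_0\), we conclude that \(\rho^d\le\rho^2\lesssim\Delta\).

\emph{Case 2: \(\tau<1\).} Here \(t>0\) and \(\Gamma_0=G_0\), while \(\Gamma_1\) is the sum of \((1-\eps)N(\theta,s^2)\) and a nonnegative measure of mass \(\eps\). Let \(f\) have degree at most \(d/2+2\). Since \(g_f\ge0\), we may discard all of \(G_0\) except its atom at zero. By (\ref{eq:compare}) and Lemma \ref{lem:square},
\begin{equation}\label{eq:robustwitness}
    wf(0)^2\le\int g_f(hx)\,\Gamma_0(dx)\le Ef(r+tZ)^2+C|f|^2(\Delta+\rho^{d+5}).
\end{equation}
For \(i\in\{j,j+1\}\) and \(m=2i\), choose
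\[
    f(y):=t^{2m}\sum_{l=0}^mq_l\left(-\frac rt\right)q_l\left(\frac{y-r}{t}\right).
\]
Each \(t^lq_l(z/t)\) is a homogeneous polynomial of degree \(l\) in \((z,t)\). Hence \(f\) is a homogeneous polynomial of degree \(2m\) in \((y,r,t)\), and its degree in \(y\) is at most \(m\). Since \(\rho\le1\), it follows that \(|f|\lesssim\rho^m\). Put \(k:=t^{2m}K_m(r/t)\). Orthonormality gives
\[
    f(0)=k,\qquad Ef(r+tZ)^2=t^{2m}k.
\]
By Lemma \ref{lem:christoffel}(ii), \(k\ge t^{4i}/w_i+c_ir^{4i}\gtrsim\rho^{2m}\gtrsim|f|^2\). Dividing (\ref{eq:robustwitness}) by \(k\) yields \(wk-t^{2m}\lesssim\Delta+\rho^{d+5}\), and therefore
\begin{equation}\label{eq:twodegrees}
    \left(\frac{w}{w_i}-1\right)t^{4i}+wc_ir^{4i}\lesssim\Delta+\rho^{d+5},\qquad i\in\{j,j+1\}.
\end{equation}

First take \(i=j+1\). Since \(w>w_{j+1}\), we obtain \(\rho^{d+4}\lesssim\Delta+\rho^{d+5}\). For small \(\rho_0\), this implies \(\rho^{d+5}\le\rho^{d+4}\lesssim\Delta\). Now take \(i=j\). The right side of (\ref{eq:twodegrees}) is \(O(\Delta)\), and \(w\ge w_j\). Hence \(|r|^d\lesssim\Delta\). If \(\emax\) is not critical, then \(w>w_j\), and \(t^d\lesssim\Delta\) as well.
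\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By Lemma \ref{lem:empirical}, the event \(\|\mathbb P_n-P\|_K\le\eta\) has probability at least \(1-2\alpha^2\ge1-\alpha\). If \(P\in\cP(\theta,\sigma,\emax)\), then \((\theta,\sigma)\in\widehat S\) on this event. This proves honesty. On the same event, each \((\mu,\tau)\in\widehat S\) admits some \(P'\in\cP(\mu,\tau,\emax)\) with \(\|P'-P\|_K\le2\eta\). Proposition \ref{prop:modulus} with \(\delta=2\eta\) gives the length bounds.
\end{proof}

\subsection{Proof of the result in Section \ref{sec:lower}}\label{sec:lowerproof}

By the minimality of \(j\) and Lemma \ref{lem:christoffel}(i), we have \(w<w_{j-1}=1/K_{2j-1}(0)\). Fix \(w'\in(w,w_{j-1})\), and then fix \(x_0>0\) so small that \(w'K_{2j-1}(x_0)<1\). Lemma \ref{lem:christoffel}(iii) provides a finitely supported \(U\) with \(\Pr\{U=x_0\}\ge w'\) and with the same first \(d-1\) moments as \(Z\). Put
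\[
    a_l:=E\He_l(U)=E(U+\mathrm iZ)^l.
\]
Then \(a_l=0\) for \(1\le l<d\), and \(|a_l|\le(B\sqrt l)^l\) for all \(l\ge1\), where \(B\ge1\) is a constant.

For \(0<s<1\), let \(R_s\) be the law of \(sU+\sqrt{1-s^2}\,Z\). Its density with respect to \(\gamma\) is bounded. The generating function of the Hermite polynomials and the inequality \(l!\ge(l/e)^l\) give
\begin{equation}\label{eq:hermite}
    \int\He_l\,dR_s=s^la_l,\qquad\frac{s^{2l}a_l^2}{l!}\le(eB^2s^2)^l.
\end{equation}

\begin{lemma}\label{lem:pair}
Let \(\eta\le1\) and \(0\le\eps\le\emax\). There exist \(s\in(0,1/2]\) with \(s\gtrsim\psi(\eta,\eps)\), and distributions
\[
    P_1\in\cP(0,1,\eps),\qquad P_0\in\cP\left(sx_0,\sqrt{1-s^2},\emax\right),
\]
such that \(\chi^2(P_0\|P_1)\le\eta^2/5\).
\end{lemma}

\begin{proof}
Put \(\eps_1:=\min(\emax,w'/w-1)\). Replacing \(\eps\) by \(\min(\eps,\eps_1)\) shrinks the class \(\cP(0,1,\eps)\), and decreases \(\psi(\eta,\eps)\) by at most a constant factor. We may thus assume \(\eps\le\eps_1\). Let \(c_0:=1/(8eB)\).

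\textbf{Case 1:} Suppose \(\eps\le\eta\). Take \(s=c_0\eta^{1/d}\), \(P_1=\gamma\), and \(P_0=R_s\). Parseval's identity and (\ref{eq:hermite}) give
\[
    \chi^2(P_0\|P_1)\le\sum_{l\ge d}(eB^2s^2)^l\le2(eB^2c_0^2)^d\eta^2\le\eta^2/5.
\]

\textbf{Case 2:} Suppose \(\eps>\eta\). Set
\[
    D:=\lceil d\log(e+\eps/\eta)\rceil,\qquad T:=\frac{\sqrt D}{4},\qquad s:=\frac{c_0\eps^{1/d}}{\sqrt D}.
\]
Then \(D\ge d\) and \(s\gtrsim\psi(\eta,\eps)\). On real polynomials \(f(y)=\sum_{l\le D}f_ly^l\), define the linear functional
\[
    \Lambda(f):=\sum_{l=d}^Df_ls^la_l.
\]
Suppose \(|f(y)|\le1\) on \([-T,T]\). Lemma \ref{lem:bernstein} and Cauchy's estimate on the circle of radius \(lT/D\) give \(|f_l|\le(eD/(lT))^l=(4e\sqrt D/l)^l\) for \(l\ge1\). Hence
\[
    |\Lambda(f)|\le\sum_{l\ge d}(4eBs\sqrt D)^l=\sum_{l\ge d}\left(\frac{\eps^{1/d}}2\right)^l\le\eps.
\]
By the Hahn--Banach and Riesz representation theorems, \(\Lambda\) is integration against a signed measure \(\nu\) on \([-T,T]\) of total variation at most \(\eps\). In particular,
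\[
    \nu(\R)=0,\qquad\int y^l\,\nu(dy)=s^la_l\quad\text{for }1\le l\le D.
\]
The positive and negative parts \(\nu_+,\nu_-\) have a common mass \(\beta\le\eps/2\). Define
\[
    P_1:=\frac{\gamma+\nu_+*\gamma}{1+\beta},\qquad P_0:=\frac{R_s+\nu_-*\gamma}{1+\beta}.
\]
Since \(1/(1+\beta)\ge1-\eps\), we have \(P_1\in\cP(0,1,\eps)\). Since \(\gamma=N(0,s^2)*N(0,1-s^2)\), the law \(P_0\) is a location mixture with noise variance \(1-s^2\). Its mixing measure gives \(sx_0\) mass at least \(w'/(1+\beta)\ge w\). Thus \(P_0\) belongs to the required class.

We have \(P_1\ge\gamma/(1+\beta)\) and \(P_0-P_1=(R_s-\gamma-\nu*\gamma)/(1+\beta)\). Also, \(\int\He_l\,d(\nu*\gamma)=\int y^l\,\nu(dy)\). The Hermite coefficients of \(P_0-P_1\) therefore vanish up to degree \(D\), and Parseval's identity gives
\[
    \chi^2(P_0\|P_1)\le\sum_{l>D}\frac{\left(s^la_l-\int y^l\,\nu(dy)\right)^2}{l!}\le2\sum_{l>D}\left[(eB^2s^2)^l+\eps^2\left(\frac{eT^2}{l}\right)^l\right].
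\]
For \(l>D\ge d\), each of the two terms in brackets is at most \(\eps^24^{-l}\). Since \(4^{-D}\le(e+\eps/\eta)^{-4}\le e^{-2}\eta^2/\eps^2\), we conclude that
\[
    \chi^2(P_0\|P_1)\le\frac43\eps^24^{-D}\le\frac{4\eta^2}{3e^2}\le\frac{\eta^2}5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take \(s,P_0,P_1\) from Lemma \ref{lem:pair}. The Kullback--Leibler divergence between the two \(n\)-fold products is at most \(n\eta^2/5=\log(1/\alpha)/5\). By Lemma \ref{lem:testing}, every event \(E\) determined by the sample satisfies
\begin{equation}\label{eq:testing}
    P_0(E^c)+P_1(E)\ge\tfrac12\alpha^{1/5}>3\alpha,
\end{equation}
where the last step uses \(\alpha\le1/10\).

Let \(C'\) be honest and take \(E=\{sx_0\in C'\}\). Honesty gives \(P_0(E^c)\le\alpha\). On \(E\), either \(0\notin C'\) or \(\diam C'\ge sx_0\). Hence \(P_1(E)\le\alpha+P_1\{\diam C'\ge sx_0\}\), and (\ref{eq:testing}) forces \(P_1\{\diam C'\ge sx_0\}>\alpha\). The same argument with \(E=\{1-s^2\in V'\}\) gives \(P_1\{\diam V'\ge s^2\}>\alpha\).
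\end{proof}

\subsection{Proof of the result in Section \ref{sec:multi}}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
\textbf{Upper bound.} Let \(C_0\) be the constant in Lemma \ref{lem:empirical}. Retain \(\mu\in\R^p\) if some \(P'=G'*N(0,\Sigma')\), with \(G'(\{\mu\})\ge w\) and \(\Sigma'\) positive definite, is within \(C_0\eta_p\) of \(\mathbb P_n\) on every half-space. With probability at least \(1-\alpha\), the true law \(P\) has this property. This proves honesty.

On the same event, let \(\mu\) be retained and let \(u\ne0\). The projections of \(P\) and \(P'\) along \(u\) belong to \(\cP(u^\top\theta,\sqrt{u^\top\Sigma u},\eps)\) and \(\cP(u^\top\mu,\sqrt{u^\top\Sigma'u},\emax)\), respectively. Their Kolmogorov distance is at most \(2C_0\eta_p\). Proposition \ref{prop:modulus} gives
\[
    |u^\top(\mu-\theta)|\lesssim\sqrt{u^\top\Sigma u}\;\psi(\eta_p,\eps).
\]
Taking the supremum over \(u\) yields \(\|\Sigma^{-1/2}(\mu-\theta)\|\lesssim\psi(\eta_p,\eps)\).

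\textbf{Lower bound.} Append \(p-1\) independent standard Gaussian coordinates to the pair in Lemma \ref{lem:pair}. The proof of Proposition \ref{prop:lower} then gives \(r_p^*(n,\eps)\gtrsim\psi(\eta,\eps)\gtrsim\eta^{1/d}\). It remains to show \(r_p^*(n,0)\gtrsim(p/n)^{1/(2d)}\), since \(r_p^*\) is nondecreasing in \(\eps\).

Take \(U\) from Section \ref{sec:lowerproof} and let \(s=c(p/n)^{1/(2d)}\). For a unit vector \(u\), let \(P_u\) have law \(R_s\) along \(u\), and be independently standard Gaussian on \(u^\perp\). It belongs to the model at level \(\emax\), with location \(sx_0u\) and covariance \(I_p-s^2uu^\top\). Let \(P_*=N(0,I_p)\). By (\ref{eq:hermite}) and the identity \(E_{P_*}[\He_l(u^\top X)\He_{k}(u'^\top X)]=\mathbf 1_{\{l=k\}}\,l!\,(u^\top u')^l\),
\[
    0\le\int\frac{dP_u}{dP_*}\frac{dP_{u'}}{dP_*}\,dP_*=1+\sum_{l\ge d}\frac{s^{2l}a_l^2}{l!}(u^\top u')^l\le\exp\left(Cs^{2d}(u^\top u')^2\right).
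\]
Let \(u,u'\) be independent and uniform on the sphere, and let \(\bar P:=E\,P_u^{\otimes n}\). The even moments of \(\sqrt p\,u^\top u'\) are at most those of \(Z\). For small \(c\), it follows that
\[
    1+\chi^2(\bar P\|P_*^{\otimes n})\le E\exp\left(Cc^{2d}p(u^\top u')^2\right)\le Ee^{Z^2/4}<2.
\]
The total variation distance between \(\bar P\) and \(P_*^{\otimes n}\) is therefore at most \(1/2\).

Let \(C'\) be honest, and let \(E\) be the event that \(C'\) lies in the open Euclidean ball of radius \(sx_0\) about zero. Honesty gives \(\bar P(E)\le\alpha\) and \(P_*(E^c)\le\alpha+P_*\{\diam C'\ge sx_0\}\). These two probabilities sum to at least \(1/2\). Hence \(P_*\{\diam C'\ge sx_0\}\ge1/2-2\alpha>\alpha\), as required.

\textbf{Comparison.} If \(\eps\le\eta_p\), then \(\psi(\eta_p,\eps)\lesssim\eta_p^{1/d}\). If \(\eps>\eta_p\), then \(\eta_p/\eta\le\sqrt{1+p}\) gives
\[
    \frac{\psi(\eta_p,\eps)^2}{\psi(\eta,\eps)^2}\lesssim1+\frac{\log(1+p)}{\log(e+\eps/\eta_p)}.
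\]
The remaining claims follow.
\end{proof}

\subsection{Technical lemmas}

\begin{lemma}[\cite{Massart,DL}]\label{lem:empirical}
For \(n\) independent observations from a law \(P\) on \(\R\), we have \(P\{\|\mathbb P_n-P\|_K>x\}\le2e^{-2nx^2}\). For a law \(P\) on \(\R^p\), there is a universal constant \(C_0\) such that, with probability at least \(1-\alpha\), every half-space \(A\) satisfies \(|\mathbb P_n(A)-P(A)|\le C_0\sqrt{(p+\log(1/\alpha))/n}\).
\end{lemma}

\begin{lemma}[Chapter 2 of \cite{Tsybakov}]\label{lem:testing}
For probability measures \(P_0,P_1\) and any event \(E\), we have \(P_0(E^c)+P_1(E)\ge\frac12e^{-\mathrm{KL}(P_0\|P_1)}\). Moreover, \(\mathrm{KL}(P_0\|P_1)\le\chi^2(P_0\|P_1)\), and the total variation distance is at most \(\frac12\sqrt{\chi^2(P_0\|P_1)}\).
\end{lemma}

\begin{lemma}[Bernstein; see Chapter 4 of \cite{DeVoreLorentz}]\label{lem:bernstein}
If a polynomial \(f\) of degree at most \(D\) is bounded by \(1\) in absolute value on \([-1,1]\), then \(|f(z)|\le(|z|+\sqrt{1+|z|^2})^D\le e^{D|z|}\) for every complex \(z\).
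\end{lemma}

\end{document}
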